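\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\decl}{\mathcal{D}}
\newcommand{\wpre}{\mathsf{wp}}
\newcommand{\wlp}{\mathsf{wlp}}
\newcommand{\ert}{\mathsf{ert}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Abort}{\mathsf{abort}}
\newcommand{\Call}{\mathsf{call}\,P}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Complete Inductive Reasoning about\\ Recursive Probabilistic Programs}
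\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give inductive proof rules for lower bounds in the weakest pre-expectation calculus for recursive probabilistic programs, and prove them complete. They establish exact expected outcomes, and in particular almost-sure termination, with no assumption on termination or boundedness and no reference to the call stack. For loops and linear recursion, one supermartingale suffices. For general recursion, a fixed number of functions of the entry and exit state suffice, together with one monotone real function. We also show that a purely local certificate cannot work: no local rule with countably many labels, or with open conditions on real labels, is sound and complete for almost-sure termination of recursive programs. Finite expected runtimes are certified exactly as well.
\end{abstract}

\section{Introduction}

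The expected outcome of a recursive probabilistic program is a least fixed point. Olmedo, Kaminski, Katoen and Matheja~\cite{OKKM} developed calculi for such outcomes and for expected runtimes, and proved several proof rules sound. Their rule for upper bounds is inductive: one guesses a bound and checks that the procedure body preserves it. Their rule for lower bounds needs a sequence that starts at zero and follows the fixed point iteration, and one must then find the limit of that sequence.

Plain induction is unsound for lower bounds. Consider
\[
P_k\ \rhd\ \{\Skip\}\ [\tfrac12]\ \{\underbrace{\Call_k;\ \dots;\ \Call_k}_{k\text{ calls}}\}.
\]
For every $k$, the body preserves the claim that a call terminates with probability~$1$. The claim is true for $k=2$, although the expected runtime is infinite. It is false for $k=3$, where the termination probability is $(\sqrt5-1)/2$. An inductive rule needs a certificate that separates the two cases.

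Such certificates are known in special situations. For programs without recursion, a supermartingale and a variant are complete for almost-sure termination~\cite{MS}. Kura, Unno and Tsukada~\cite{KUT} certify lower bounds for affine fixed point equations, which include loops. They point out that their rule is incomplete for exact bounds, and that earlier complete rules need a countable family of witnesses. Winkler and Katoen~\cite{WK} treat finite-state recursion, and their lower-bound certificates are guaranteed to exist when the runtime conditioned on termination has finite mean. This excludes $P_2$.

This paper strengthens the soundness theorems of~\cite{OKKM} to soundness and completeness of an inductive rule, for all programs over a countable state space. A rule that accepts arbitrary sequences is complete for a trivial reason, since one can list the fixed point iterates. The question is therefore how little data a certificate needs. Our answers are as follows.
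\begin{enumerate}
\item For loops and linear recursion, one function besides the invariant suffices (Theorem~\ref{thm:affine}). This removes the incompleteness of~\cite{KUT} for finite values. It also gives exact certificates for finite expected runtimes under arbitrary recursion (Theorem~\ref{thm:ert}).
\item Five functions of the entry and exit state suffice for every program that contains no \emph{tower}, an infinite chain of calls each making the next infinitely often in expectation (Theorem~\ref{thm:complete}(a)). All finite-state programs are of this kind.
\item For every program, five such functions suffice together with a \emph{gauge}, a monotone function of one real variable (Theorem~\ref{thm:complete}(b)).
\item One would like a purely local rule for all programs, as in~\cite{MS}: a label for each call, a check between each call and its callees, and boundedness conditions. No such rule exists if the labels are countable or the checks are open conditions (Theorem~\ref{thm:nogo}).
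\end{enumerate}
Completeness is semantic throughout: we prove that certificates exist, and do not fix an assertion language.

\paragraph{Organization of the paper.}
Sections~\ref{sec:model} and~\ref{sec:sem} recall the language and put its semantics in matrix form. Section~\ref{sec:rules} gives the rules and the completeness theorems, and Section~\ref{sec:ert} treats runtimes. Section~\ref{sec:limits} states the impossibility result. Extensions, a case study and related work follow in Sections~\ref{sec:ext}--\ref{sec:related}, and Section~\ref{sec:concl} concludes. The appendix contains the proofs.

\section{Programming Model}\label{sec:model}

We use the language \textsf{pRGCL} of~\cite{OKKM}:
\[
c\ ::=\ \Skip \mid v:=e \mid \Abort \mid \mathsf{if}\,(\xi)\,\{c\}\,\mathsf{else}\,\{c\} \mid \{c\}\,[p]\,\{c\} \mid \Call \mid c;c .
\]
There is one procedure $P$, with body $\decl(P)$, and all variables are global. The set $\St$ of states is countable. Expressions $e$ and guards $\xi$ are arbitrary functions of the state, and we let the probability $p$ depend on the state too. Loops are tail recursions.

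An \emph{expectation} is a function $\St\to[0,\infty]$. We write $\preceq$ for the pointwise order, $[\xi]$ for an indicator function, and $a\monus b=\max(a-b,0)$. We put $0\cdot\infty=0$.

\section{Weakest Pre-Expectation Semantics}\label{sec:sem}

The value $\wpre[c](f)(s)$ is the expected value of $f$ on termination of $c$ from $s$, with non-terminating runs contributing $0$. For $f\preceq\one$, the liberal version $\wlp$ lets these runs contribute $1$. In~\cite{OKKM}, both are defined on a call as the limit over finite inlinings, with $\Abort$ replacing the innermost calls.

The transformer $\ert[c](f)$ gives the expected runtime of $c$ followed by a computation of duration $f$. Each $\Skip$, assignment, guard and call costs one unit, and $\Abort$ halts at no cost. On a call, $\ert$ is the least fixed point, obtained by iteration from zero, of the map that sends a transformer $\eta$ to one plus the runtime of the body with calls interpreted by $\eta$.

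\subsection{Kernels}

A \emph{kernel} is a matrix $K\colon\St\times\St\to[0,\infty]$. It acts on expectations by $(Kf)(s)=\sum_{s'}K(s,s')f(s')$. Suppose that each call has outcome kernel $K$ and expected runtime $R$. Figure~\ref{fig:sem} defines the resulting kernel $\sem{c}_K$ and cost of a command $c$. Put
\[
F(K)=\sem{\decl(P)}_K,\qquad T_K(R)=\one+\cost(\decl(P)),\qquad \mu=\sup_nF^n(\zero).
\]
Thus $F(K)(s,s')$ is found by one $\wpre$-computation on the body, with the indicator of $s'$ as post-expectation.

\begin{figure}[t]
\centering
\begin{tabular}{lll}
\toprule
$c$ & $\sem{c}_K$ & $\cost(c)$\\
\midrule
$\Skip$ & identity matrix & $\one$\\
$v:=e$ & $(s,s')\mapsto[s'=s[v/e(s)]]$ & $\one$\\
$\Abort$ & $\zero$ & $\zero$\\
$\mathsf{if}\,(\xi)\,\{c_1\}\,\mathsf{else}\,\{c_2\}$ & $[\xi]\sem{c_1}_K+[\neg\xi]\sem{c_2}_K$ & $\one+[\xi]\cost(c_1)+[\neg\xi]\cost(c_2)$\\
$\{c_1\}\,[p]\,\{c_2\}$ & $p\sem{c_1}_K+(1-p)\sem{c_2}_K$ & $p\,\cost(c_1)+(1-p)\cost(c_2)$\\
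$\Call$ & $K$ & $R$\\
$c_1;c_2$ & $\sem{c_1}_K\sem{c_2}_K$ & $\cost(c_1)+\sem{c_1}_K\cost(c_2)$\\
\bottomrule
\end{tabular}
\caption{Kernel and cost of a command when calls have kernel $K$ and runtime $R$. Guards and probabilities are evaluated in the initial state.}\label{fig:sem}
\end{figure}

\begin{lemma}\label{lem:kernel}
The rows of $\mu$ sum to at most $1$. If $R^*$ is the least fixed point of $T_\mu$, then
\[
\wpre[\Call](f)=\mu f,\qquad \wlp[\Call](f)=\one-\mu(\one-f),\qquad \ert[\Call](f)=R^*+\mu f .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:kernel}.\end{proof}

Upper bounds are thus settled by Park induction. If $F(U)\preceq U$ and $T_U(R)\preceq R$, then $\mu\preceq U$ and $R^*\preceq R$, and the fixed points themselves satisfy these premises. We turn to lower bounds.

\subsection{Systems of Equations}

Let $X$ be a countable set of \emph{types}. For a finite, possibly empty tuple $m=(y_1,\dots,y_k)$ of types, write $K^m=K(y_1)\cdots K(y_k)$. A \emph{system} is a map on functions $K\colon X\to[0,\infty]$ of the form
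\[
F(K)(x)=\sum_m c(x,m)\,K^m,\qquad c(x,m)\in[0,\infty].
\]
Its least fixed point is $\mu=\sup_nF^n(\zero)$. It is \emph{affine} if only tuples of length at most one occur; we then write $F(K)=b+AK$. A \emph{subinvariant} is a finite-valued $L$ with $L\preceq F(L)$.

Sums and matrix products preserve this form. Hence the kernel transformer of a program is a system on $X=\St\times\St$. It is affine if each path through the body makes at most one call (\emph{linear recursion}). Each $T_K$ is an affine system on $\St$.

\section{Correctness of Recursive Programs}\label{sec:rules}

\subsection{The Rule}

Suppose that every call falls short of a claimed bound $L$ by at most $B$. Then the body falls short of $F(L)$ by at most the \emph{loss}
\[
\Delta_L(B)(x)=\sum_m c(x,m)\bigl(L^m-(L\monus B)^m\bigr).
\]
When $F(L)$ is finite, this is $F(L)-F(L\monus B)$. Our certificates exhibit arbitrarily small shortfalls that the body strictly reduces.

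\begin{definition}\label{def:cert}
A \emph{certificate} for $L$ consists of an ordinal-valued \emph{rank} $\rho$ on $X$ and \emph{barriers} $B_t\colon X\to[0,\infty]$, $t\in\Nat$. Let $B_t^\alpha$ be $0$ on ranks below $\alpha$, $B_t$ on rank $\alpha$, and $\infty$ on ranks above $\alpha$. We require:
\begin{itemize}
\item[(B1)] for all $t$ and $\alpha$ there is $\varepsilon>0$ such that
\[
\Delta_L(B_t^\alpha)(x)+\varepsilon L(x)\le B_t(x)\qquad\text{whenever }\rho(x)=\alpha\text{ and }B_t(x)<L(x);
\]
\item[(B2)] $\inf_tB_t=\zero$.
\end{itemize}
\end{definition}

Each barrier is an invariant in its own right, and (B1) never relates two values of $t$. If only finitely many $x$ are concerned, (B1) is the strict inequality $\Delta_L(B^\alpha_t)(x)<B_t(x)$. Calls of lower rank cause no loss, as in the classical variant rule. We take $\rho=0$ unless stated otherwise. The proof rule is
\[
\frac{L\text{ is a subinvariant of }F\qquad L\text{ has a certificate}}{Lf\ \preceq\ \wpre[\Call](f)}\quad\textsf{[wp-low]}.
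\]

\begin{example}
The procedure $P_k$ has a single type, and $F(z)=(1+z^k)/2$. Take $B_t=2^{-t}$. For $k=2$ and $L=1$ we have $\Delta_L(\delta)=\delta-\delta^2/2<\delta$, so $P_2$ terminates almost surely. For $k=3$ and $L=\varphi=(\sqrt5-1)/2$ we have $F(\varphi)=\varphi$ and $\Delta_L(\delta)\le\frac32\varphi^2\delta<\delta$. With Park induction, this shows that $P_3$ terminates with probability exactly $\varphi$.
\end{example}

\begin{theorem}[Soundness]\label{thm:sound}
In every system, a subinvariant $L$ that has a certificate satisfies $L\preceq\mu$. In particular, \textup{\textsf{[wp-low]}} is sound.
\end{theorem}
\begin{proof}See Appendix~\ref{app:sound}.\end{proof}

\subsection{Completeness}

Let $\mu$ be finite, as it is for every program, and let $Y=\{x:\mu(x)>0\}$. Grow a \emph{random tree} in which each node of type $x\in Y$ independently picks a tuple $m$ with probability $c(x,m)\mu^m/\mu(x)$, and has one child for each entry of $m$. For a program and $x=(s,s')$, this is the call tree of an invocation from $s$, conditioned on returning in $s'$.

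Let $G(x,y)$ be the expected number of nodes of type $y$ in the tree with root type $x$. Write
\[
x\gg y\quad\text{if}\quad G(x,y)=\infty\ \text{ and }\ G(y,x)=0 .
\]
A \emph{tower} is an infinite sequence $x_0\gg x_1\gg\cdots$. There is no tower if $X$ is finite, if $G$ is finite, or if all types in $Y$ can reach each other.

Our barriers have a fixed shape. They are built from $H,J,W\colon X\to[0,\infty)$, a \emph{level} $N\colon X\to\Nat$, and a scale $a$:
\begin{equation}\label{eq:std}
B_t(x)=\begin{cases}
a\,H(x)+a^2J(x)&\text{if }N(x)<t,\\
W(x)&\text{if }N(x)=t,\\
\infty&\text{if }N(x)>t.
\end{cases}
\end{equation}
A \emph{gauge} is a nonincreasing function $\gamma\colon[0,\infty)\to(0,1]$ that tends to $0$.

\begin{theorem}[Completeness]\label{thm:complete}
Let $F$ be a system whose least fixed point $\mu$ is finite. There is one certificate of the form~\eqref{eq:std} that is valid for every subinvariant $L\preceq\mu$, including $L=\mu$. It can be chosen as follows.
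\begin{itemize}
\item[\textup{(a)}] If there is no tower, $a=2^{-t}$, with a suitable rank $\rho$. If $X$ is finite, one can also take $N=0$.
\item[\textup{(b)}] In every case, $\rho=0$ and $a=\gamma(t+E(x))$, for some $E\colon X\to[0,1)$ and some gauge $\gamma$.
\end{itemize}
\end{theorem}
\begin{proof}See Appendix~\ref{app:complete}.\end{proof}

The certificate is $(H,J,W,N,\rho)$ in case (a) and $(H,J,W,N,E,\gamma)$ in case (b). Condition (B2) holds automatically. The term $aH$ controls first moments. The term $a^2J$ spreads the second-order gain from branching, which decides critical cases such as $P_2$. The function $W$ bounds the chance of escaping to higher levels, and $E$ orders the strongly connected components.

\begin{corollary}
For every program there is a single premise of \textup{\textsf{[wp-low]}}, with barriers of the form~\eqref{eq:std}, that yields the exact value of $\wpre[\Call](f)$ for all $f$, bounded or not. It also yields the exact upper bound on $\wlp[\Call](f)$. In particular, $P$ terminates almost surely from $s$ if and only if some subinvariant $L$ with such a certificate has $\sum_{s'}L(s,s')=1$.
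\end{corollary}
\begin{proof}Take $L=\mu$ and combine Lemma~\ref{lem:kernel} with Theorems~\ref{thm:sound} and~\ref{thm:complete}.\end{proof}

\subsection{Loops and Linear Recursion}

For affine systems the barriers can be multiples of one function. Let $\mu^{\mathrm{fin}}$ equal $\mu$ where $\mu$ is finite, and $0$ elsewhere.

\begin{theorem}\label{thm:affine}
Let $F(K)=b+AK$. For $L,V\colon X\to[0,\infty)$, consider the condition
\begin{equation}\label{eq:affine}
\text{for every $r\in\Nat$ there is $\varepsilon>0$ with}\quad AV+\varepsilon L\le V\quad\text{on }\{V<rL\}.
\end{equation}
If a subinvariant $L$ satisfies~\eqref{eq:affine} for some $V$, then $L\preceq\mu$. Conversely, $\mu^{\mathrm{fin}}$ is a subinvariant, and there is one $V$ for which~\eqref{eq:affine} holds for all $L\preceq\mu^{\mathrm{fin}}$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:affine}.\end{proof}

The theorem applies to the kernel of a linearly recursive program. For a loop with guard $\xi$ and call-free body $c$, it also applies directly to expectations, with $F(K)=[\neg\xi]f+[\xi]\wpre[c](K)$. The rule of~\cite{KUT} asks for $AV+U\le V$ everywhere, where $U\succeq L$. Letting the decrease fade as $V/L$ grows is enough to make it complete.

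\section{The Expected Runtime of Programs}\label{sec:ert}

Write $T_K(R)=T_K(\zero)+A_KR$. The runtime rule first bounds the kernel and then solves an affine problem:
\[
\frac{\begin{array}{c}L\text{ is a subinvariant of }F\text{ with a certificate}\\
R\text{ is a subinvariant of }T_L\qquad (R,V)\text{ satisfies \eqref{eq:affine} with }A=A_L\end{array}}
{R+Lf\ \preceq\ \ert[\Call](f)}\quad\textsf{[ert-low]}.
\]

\begin{theorem}\label{thm:ert}
Rule \textup{\textsf{[ert-low]}} is sound. For every program there is a single premise, with barriers of the form~\eqref{eq:std}, whose conclusion is an equality for all $f$ at every state with finite expected runtime.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:sound} gives $L\preceq\mu$, so the least fixed point of $T_L$ is at most $R^*$. Theorem~\ref{thm:affine} gives $R\preceq R^*$, and Lemma~\ref{lem:kernel} gives the conclusion. For the second claim, take $L=\mu$ and $R=(R^*)^{\mathrm{fin}}$ in Theorems~\ref{thm:complete} and~\ref{thm:affine}.
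\end{proof}

The rule does not prove that a runtime is infinite. For that one still needs a sequence of lower bounds.

\section{The Limits of Local Rules}\label{sec:limits}

The gauge in Theorem~\ref{thm:complete}(b) is a global object: it records a rate of decay. We now show that local labels cannot replace it, even for almost-sure termination.

We use one program $P_\omega$ with fair coins and a guard $\omega\colon\Nat^2\to\{0,1\}$. Its states are the triples $(j,k,d)\in\Nat^2\times\{0,1\}$. Write $\langle s\rangle$ for the command that moves to state $s$, calls $P_\omega$, and undoes the move. Each move below changes variables by $\pm1$, so it can be undone without local variables. The body is
\[
\begin{array}{ll}
\{\Skip\}\ [\tfrac12]\ \{\langle j,k+1,0\rangle\} & \text{if } d=0\text{ and }\omega(j,k)=1,\\
\langle j,k,1\rangle;\ \langle j,k+1,0\rangle & \text{if } d=0\text{ and }\omega(j,k)=0,\\
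\langle j,k-1,1\rangle & \text{if } d=1\text{ and }k>0,\\
\langle j+1,0,0\rangle & \text{if } d=1\text{ and }k=0.
\end{array}
\]
A call that returns restores its initial state. An invocation is therefore described by one state, and it has at most two callees.

\begin{definition}
A \emph{local rule} consists of a separable topological space $\Lambda$ of labels and the following data:
\begin{itemize}
\item for each state $s=(j,k,d)$ and each value of $\omega(j,k)$, an open subset of $\Lambda^{1+n}$, where $n$ is the number of callees of $s$;
\item finitely many pairs $(\sigma_i,\kappa_i)$ of real functions on $\St\times\Lambda$, continuous in the label.
\end{itemize}
A \emph{proof} for $\omega$ is a labelling $\ell\colon\St\to\Lambda$ with two properties. At each $s$, the labels of $s$ and its callees lie in the given open set. For all $i$ and $r\in\Nat$, the value $\kappa_i(s,\ell(s))$ is bounded above on $\{s:\sigma_i(s,\ell(s))\le r\}$.
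\end{definition}

This covers arbitrary local conditions on countably many labels, such as tuples of rationals or of ordinals below a fixed countable ordinal. It also covers strict inequalities between continuous functions of finitely many reals. The boundedness conditions can say that a variant is bounded on the sublevel sets of a supermartingale, that progress is bounded away from zero there, or that these sets are finite.

For $\Abort$-free linear recursion that restores the state, Theorem~\ref{thm:affine} with $L=\one$ gives a complete rule of this kind. The labels are pairs $(V,\delta)$ of positive reals with $AV+\delta<V$, and $1/\delta$ must be bounded on the sublevel sets of $V$. Two calls in the body change the picture.

\begin{theorem}\label{thm:nogo}
There is no local rule under which $\omega$ has a proof exactly when $P_\omega$ terminates almost surely from every state.
\end{theorem}
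\begin{proof}See Appendix~\ref{app:nogo}.\end{proof}

Some hypothesis like openness is needed. Otherwise one real label could encode all of $\omega$, and the local conditions could check that neighbours carry the same code. The guards in the proof need not be computable. The theorem thus concerns rules that see a guard only through its value in the current state.

\section{Extensions}\label{sec:ext}

\paragraph{Mutual recursion and sampling.}
For several procedures, add the procedure name to the type. Sampling from a discrete distribution adds a stochastic matrix to Figure~\ref{fig:sem}. Both changes yield systems, so Sections~\ref{sec:rules} and~\ref{sec:ert} apply unchanged.

\paragraph{Auxiliary variables.}
Add a counter that is incremented before each call and decremented after it. Nodes of a given type then lie at a fixed depth of the random tree, so $G$ is finite and Theorem~\ref{thm:complete}(a) applies. One auxiliary variable can therefore replace the gauge, at the price of certificates that depend on the stack height.

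\section{Case Study}\label{sec:case}

We prove almost-sure termination of two infinite-state programs with nonlinear recursion. Both restore their state. We take $L$ to be the identity kernel, which is a fixed point of $F$, and give the barriers on the diagonal as functions of $n$. Off the diagonal they are $0$.

\paragraph{A growing call tree.}
For $n\ge1$, let
\[
P\ \rhd\ \{n:=n+1;\ \Call;\ \Call;\ n:=n-1\}\ [\tfrac{n+1}{2n}]\ \{\Skip\}.
\]
From $n=1$, the expected number of invocations with parameter $n$ is $n$. Let $h_n$ be the $n$-th harmonic number, and put $B_t(n)=1/\max\{1,\,n(t-h_n/4)\}$. These barriers tend to $0$, and each is below $1$ at only finitely many $n$. For such an $n$, let $z=B_t(n+1)$. The loss is $\Delta=\frac{n+1}{n}z(1-z/2)$, so
\[
\frac1\Delta\ \ge\ \frac n{n+1}\Bigl(\frac1z+\frac12\Bigr)\ \ge\ n\Bigl(t-\frac{h_n}4\Bigr)+\frac n{4(n+1)}\ >\ \frac1{B_t(n)} .
\]
This is (B1).

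\paragraph{A tower.}
For $n\ge0$, let
\[
P\ \rhd\ \{\Call;\ \Call\}\ [\tfrac12]\ \bigl\{\{n:=n+1;\ \Call;\ n:=n-1\}\ [8^{-2^n}]\ \{\Skip\}\bigr\}.
\]
Here $n\gg n+1$ for all $n$. No sum of positive weights $v(n)$ over the pending calls is a supermartingale, since that would require $v(n)\ge v(n)+\frac12 8^{-2^n}v(n+1)$. Put $B_t(n)=2^{(n-t)2^n}$, which is below $1$ exactly when $n<t$. For such an $n$, let $z=B_t(n)$. Then $B_t(n+1)=4^{2^n}z^2$, and the loss is
\[
z-\tfrac12z^2+\tfrac12\,2^{-2^n}z^2\ \le\ z-\tfrac14z^2\ <\ z .
\]

\section{Related Work}\label{sec:related}

\paragraph{Lower bounds.}
Hark et al.~\cite{Hark} characterize sound subinvariants of loops by uniform integrability and give sufficient conditions for it. Feng et al.~\cite{Feng} treat divergent loops by strengthening the guard. The closest work to Theorem~\ref{thm:affine} is that of Kura et al.~\cite{KUT}, from which we take the idea of measuring the decrease of a supermartingale against the bound being proved. The quantitative rules of~\cite{MS,Abate} are complete up to an arbitrarily small error. Arguing with a small slack that is sent to zero also underlies scaled submartingales~\cite{Urabe} and error credits~\cite{Eris}. Our barriers are in this tradition. The contribution here is that they can always be generated from the fixed data in~\eqref{eq:std}.

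\paragraph{Almost-sure termination.}
A decrease that fades as the supermartingale grows appears in~\cite{MMKK,KO}. Majumdar and Sathiyanarayana~\cite{MS} prove completeness for control flow graphs, using a diagonal sum that goes back to Mertens, Samuel-Cahn and Zamir~\cite{MSZ}. We use such a sum in Appendix~\ref{app:affine}. Their rule also handles demonic nondeterminism, which we do not. It can be applied to a recursive program by encoding the stack in the state, and the certificate then depends on the whole stack. The supermartingales of Chatterjee and Fu~\cite{CF} for recursive programs are likewise constructed over configurations.

\paragraph{Pushdown automata and branching processes.}
The equations for $\mu$ are those of recursive Markov chains~\cite{EY}, and conditioning on the return state to obtain a branching process is a known device~\cite{BKKV}. The certificates of Winkler and Katoen~\cite{WK} are rational and efficiently checkable. Ours cover all finite-state programs but may be irrational. Extinction criteria for branching processes with countably many types are known under structural and moment assumptions; see~\cite{BH} and its references. The first program of Section~\ref{sec:case} falls under such criteria. Theorems~\ref{thm:sound} and~\ref{thm:complete}, applied to an offspring generating function with $L=\one$, give a necessary and sufficient criterion without these assumptions. The concavity argument in Appendix~\ref{app:sound} and the construction of $H$ from taboo paths in Lemma~\ref{lem:bulk} are classical techniques.

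\section{Conclusion}\label{sec:concl}

Every expected outcome and every finite expected runtime of a recursive probabilistic program over a countable state space has an exact inductive certificate that does not mention the stack. Linear recursion needs one supermartingale. General recursion needs a fixed number of functions and, when there are towers, possibly a gauge. No local rule in the sense of Section~\ref{sec:limits} is complete. We leave open the treatment of nondeterminism and continuous distributions, and single certificates for infinite runtimes.

\appendix
\section{Appendix}

\subsection{Kernel Form of the Semantics}\label{app:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Structural induction on $c$, interchanging nonnegative sums in the case $c_1;c_2$, gives three facts.
\begin{itemize}
\item If calls act as $f\mapsto Kf$, then $\wpre[c]$ acts as $f\mapsto\sem c_Kf$.
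\item If calls act as $f\mapsto R+Kf$, then $\ert[c]$ acts as $f\mapsto\cost(c)+\sem c_Kf$.
\item If the rows of $K$ sum to at most $1$, so do those of $\sem c_K$.
\end{itemize}
Hence the $n$-th inlining has kernel $K_n=F^n(\zero)$, and monotone convergence gives the claims about row sums and $\wpre$. For call-free $c$, induction gives $\wlp[c](f)=\one-\wpre[c](\one-f)$. Passing to the limit over inlinings gives the claim about $\wlp$.

The $n$-th iterate in the definition of $\ert[\Call]$ is $f\mapsto R_n+K_nf$, where $R_0=\zero$ and $R_{n+1}=T_{K_n}(R_n)$. By induction $R_n\preceq R^*$. By monotone convergence $\sup_nR_n$ is a fixed point of $T_\mu$, so it equals $R^*$.
\end{proof}

\subsection{Soundness}\label{app:sound}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
The map $\Delta_L$ is monotone, and
\begin{equation}\label{eq:subhom}
\Delta_L(\lambda B)\preceq\lambda\,\Delta_L(B)\qquad(\lambda\ge1).
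\end{equation}
To see this, replace $B$ by $\min(B,L)$, which changes neither side. The function $h(\lambda)=(L\monus\lambda B)^m$ is a product of nonnegative, nonincreasing, convex functions on $[0,\infty)$, so it is convex. Thus $h(0)-h(\lambda)\le\lambda(h(0)-h(1))$. Summing over $m$ gives~\eqref{eq:subhom}.

Let $D=L\monus\mu$, so that $L\monus D\preceq\mu$. Then
\[
L\preceq F(L)=F(L\monus D)+\Delta_L(D)\preceq\mu+\Delta_L(D),
\]
and hence $D\preceq\Delta_L(D)$.

We show by induction on $\alpha$ that $D$ vanishes on rank $\alpha$. Fix $t$, put $B=B_t^\alpha$, and take $\varepsilon\in(0,1)$ as in (B1). Let $Z=\{x:\rho(x)=\alpha,\ B(x)<L(x)\}$. Outside $Z$ we have $D\le B$, by the induction hypothesis on lower ranks and by $D\preceq L$ elsewhere. On $Z$ we have $B\ge\varepsilon L>0$. So $\lambda=\max\{1,\sup_ZD/B\}$ is finite, and $D\preceq\lambda B$. On $Z$,
\[
D\le\Delta_L(D)\le\lambda\Delta_L(B)\le\lambda(B-\varepsilon L)\le\lambda(1-\varepsilon)B .
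\]
Thus $\lambda\le\max\{1,(1-\varepsilon)\lambda\}$, which forces $\lambda=1$. So $D\le B_t$ on rank $\alpha$ for every $t$, and (B2) finishes the induction.
\end{proof}

\subsection{Completeness}\label{app:complete}

\paragraph{Reduction to the random tree.}
The expression $\prod_i l_i-\prod_i(l_i\monus b_i)$ is nondecreasing in each $l_i$. Therefore $\Delta_L(B)\preceq\Delta_\mu(B)$ when $L\preceq\mu$, and a certificate for $\mu$ is one for $L$. So let $L=\mu$.

Types outside $Y$ impose no condition in (B1) and contribute nothing to $\Delta_\mu$. We set all certificate data to $0$ there, and assume $Y\ne\emptyset$. On $Y$ we have $\Delta_\mu(\mu u)=\mu\,g(u)$, with pointwise products, where
\[
g(u)(x)=\mathbb E\Bigl[1-\prod_{y}\bigl(1\monus u(y)\bigr)\Bigr]
\]
and $y$ runs over the types of the children of a node of type $x$. We construct $H,J,W$ in this normalization and multiply them by $\mu$ at the end.

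By induction on $n$, the tree with root type $x$ has no node at depth $n$ with probability $F^n(\zero)(x)/\mu(x)$. This tends to $1$, so \emph{the tree is almost surely finite}.

Let $M(x,y)$ be the expected number of children of type $y$, so that $G=\sum_{n\ge0}M^n$. A \emph{class} is a strongly connected component of the graph of $M$. For $Z\subseteq Y$, the \emph{$Z$-tree} is obtained by deleting all nodes with type outside $Z$, together with their subtrees. Let $g_Z$ and $M_Z$ be the corresponding operators on functions on $Z$. The map $g_Z$ is monotone, is continuous under pointwise convergence by dominated convergence, and satisfies $g_Z(u)\le M_Zu$ by the union bound.

We use the following fact twice. If $\Gamma$ is a matrix with finite nonnegative entries on a countable set $\{y_1,y_2,\dots\}$, then $\Gamma e$ is finite for some strictly positive $e$. Indeed, take $e(y_i)=2^{-i}/(1+\max_{k\le i}\Gamma(y_k,y_i))$.

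\begin{lemma}\label{lem:bulk}
Let $Z\subseteq Y$ be a class, or a set such that $G$ is finite on $Z\times Z$. There are finite functions $H>0$ and $J\ge0$ on $Z$ such that
\[
g_Z(aH+a^2J)<aH+a^2J\qquad\text{everywhere on $Z$, for all }a\in(0,1].
\]
\end{lemma}
\begin{proof}
If $G$ is finite on $Z\times Z$, choose $e>0$ such that $H=\sum_nM_Z^ne$ is finite. Then $M_ZH=H-e<H$, and $J=0$ works.

Now let $Z$ be a class. Call a type \emph{branching} if it has at least two children in the $Z$-tree with positive probability. Fix $o\in Z$, and take it branching if possible. Let $\Gamma(x,y)$ be the total $M_Z$-weight of paths of positive length from $x$ to $y$ with no interior vertex equal to $o$.

The nodes of type $o$ form a Galton--Watson process with mean $\theta=\Gamma(o,o)$. It dies out almost surely, so $\theta\le1$. If $\theta=1$, then $o$ is branching. Otherwise the $Z$-tree would be a path, and each node of type $o$ would almost surely be followed by another.

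All entries of $\Gamma$ are finite. Indeed, fix shortest paths from $o$ to $x$ and from $y$ to $o$, with weights $w,w'>0$, where an empty path has weight $1$. Concatenation gives $w\,\Gamma(x,y)\,w'\le\theta$.

Put $H(o)=1$ and $H(x)=\Gamma(x,o)>0$ for $x\ne o$. Splitting off the first step gives
\[
M_ZH=H\ \text{ off }o,\qquad (M_ZH)(o)=\theta .
\]
Given $\eta>0$, choose $e$ positive off $o$ and zero at $o$, with $\Gamma e$ finite and $(\Gamma e)(o)<\eta$. Put $J(o)=0$, and $J=e+\Gamma e$ off $o$. Then $M_ZJ=\Gamma e$, so
\[
M_ZJ=J-e\ \text{ off }o,\qquad (M_ZJ)(o)<\eta .
\]
Let $\beta=aH+a^2J$. Off $o$ we have $g_Z(\beta)\le M_Z\beta=\beta-a^2e<\beta$. At $o$ we have $\beta(o)=a$ and $(M_Z\beta)(o)<a\theta+a^2\eta$. If $\theta<1$, the choice $\eta=1-\theta$ finishes the proof.

If $\theta=1$, then with some probability $p>0$ a node of type $o$ picks a fixed tuple with two entries $y,z\in Z$. Take $\eta=pH(y)H(z)$. Choose $a_0>0$ such that $\beta(y),\beta(z)\le1$ for $a\le a_0$. For such $a$, the union bound for this tuple improves by $\beta(y)\beta(z)$, so
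\[
g_Z(\beta)(o)\le(M_Z\beta)(o)-p\,\beta(y)\beta(z)<a+a^2\eta-a^2\eta=a .
\]
Finally, replace $H$ by $a_0H$ and $J$ by $a_0^2J$.
\end{proof}

\paragraph{Extending a barrier from a finite set.}
Fix $Z\subseteq Y$, a finite set $I\subseteq Z$, and $\beta\colon I\to[0,\infty)$. Cut the $Z$-tree at all nodes with type in $I$, including possibly the root, so that these become leaves. Mark each such leaf of type $y$ independently with probability $\min\{1,\beta(y)\}$. Let $\widehat\beta(x)$ be the probability that the cut tree with root type $x$ contains a mark. This function has two properties.
\begin{itemize}
\item[(P1)] If $v\ge\beta$ on $I$ and $v\ge g_Z(v)$ on $Z\setminus I$, then $\widehat\beta\le v$. Indeed, by induction on $n$, the probability of a mark within depth $n$ is at most $v$.
\item[(P2)] Each value $\widehat\beta(x)$ is continuous in $\beta$. This follows by dominated convergence, since the tree is almost surely finite.
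\end{itemize}
Call $\beta$ \emph{good} if $g_Z(\widehat\beta)<\beta$ everywhere on $I$.

\begin{lemma}\label{lem:glue}
Let $\beta$ be good. There are a finite set $I'$ with $I\subseteq I'\subseteq Z$, containing any prescribed finite subset of $Z$, and a function $w\colon I'\setminus I\to(0,1]$ with the following property. If $u$ equals $\beta$ on $I$, $w$ on $I'\setminus I$, and $\infty$ on $Z\setminus I'$, then $g_Z(u)+\varepsilon\le u$ on $\{u<1\}$ for some $\varepsilon>0$.
\end{lemma}
\begin{proof}
Let $Z_n\supseteq I$ be finite sets increasing to $Z$. In the cut tree, also mark every node with type outside $Z_n$, and mark each node with type in $Z_n\setminus I$ independently with probability $1/n$. Let $u_n(x)$ be the probability of some mark. Then $u_n=\min(1,\beta)$ on $I$, $u_n=1$ outside $Z_n$, and
\[
u_n=\tfrac1n+\bigl(1-\tfrac1n\bigr)g_Z(u_n)\qquad\text{on }Z_n\setminus I .
\]
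So $g_Z(u_n)<u_n$ at each point of $Z_n\setminus I$ where $u_n<1$.

The tree is almost surely finite, so the probability of an additional mark tends to $0$. Thus $u_n\to\widehat\beta$ pointwise. Since $I$ is finite and $\beta$ is good, $g_Z(u_n)<\beta$ on $I$ for all large $n$. For such an $n$, take $I'=Z_n$ and $w=u_n$. Then $\min(u,1)=u_n$, so $g_Z(u)=g_Z(u_n)<u$ on the finite set $\{u<1\}$.
\end{proof}

\paragraph{Construction of the levels.}
Enumerate $Z$ and put $I_0=\emptyset$. At stage $t$, suppose that we have a good function $\beta_t$ on $I_t$. Lemma~\ref{lem:glue} gives $w$ and a set $I_{t+1}$ containing the first $t+1$ elements of $Z$, or all of $Z$ if $Z$ is finite. Put $N=t$ and $W=w$ on $I_{t+1}\setminus I_t$. Then $I_t=\{x\in Z:N(x)<t\}$.

If $\beta_t=aH+a^2J$, the function $u$ of Lemma~\ref{lem:glue} is the barrier~\eqref{eq:std} on $Z$, and its inequality is (B1) in normalized form. It remains to choose $Z$ and to supply good functions of this shape.

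\begin{proof}[Proof of Theorem~\ref{thm:complete}(a)]
As there is no tower, we can define $\rho(x)=\sup\{\rho(y)+1:x\gg y\}$ by well-founded recursion. If $M(x,x')>0$ and $x'\gg y$, then $x\gg y$. So $\rho$ does not increase along edges. Let $Z$ be the set of types in $Y$ of a fixed rank $\alpha$. Then (B1) for $\alpha$ is an inequality for $g_Z$.

Call $x$ \emph{recurrent} if $G(x,x)=\infty$. This depends only on the class of $x$. Suppose that an edge $x\to y$ joins two different classes, one of them recurrent. Then $G(x,y)=\infty$, so $x\gg y$ and the ranks differ. Hence, within $Z$, no edge enters or leaves a recurrent class.

Next let $x,y\in Z$ be non-recurrent, and suppose $G(x,y)=\infty$. Since the ranks agree, $x\gg y$ fails, so $y$ reaches $x$. Then $G(x,x)=\infty$, a contradiction. So $G$ is finite on the non-recurrent part of $Z$.

Apply Lemma~\ref{lem:bulk} to this part and to each recurrent class in $Z$. As no edges join these sets, we obtain $H,J$ on $Z$ such that $v=2^{-t}H+4^{-t}J$ satisfies $g_Z(v)<v$ for every $t$. By (P1), the restriction of $v$ to any finite set is good. Now construct the levels separately for each rank. If $X$ is finite, the construction gives $N=0$.
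\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(b)]
Take $Z=Y$, and define $H,J$ on each class by Lemma~\ref{lem:bulk}. Enumerate $Y$ as $y_1,y_2,\dots$, and put $E(x)=\sum 3^{-i}$, summed over all $i$ with $G(y_i,x)>0$. Then $E$ is constant on classes, takes different values on different classes, and does not decrease along edges.

At stage $t$, let $C_1,\dots,C_r$ be the classes that meet $I=I_t$, in increasing order of $E$. We seek $a_1\ge\dots\ge a_r>0$ such that the function $\beta$ given by $a_iH+a_i^2J$ on $I\cap C_i$ is good.

For $x\in I\cap C_i$, the value $g(\widehat\beta)(x)$ depends only on $a_i,\dots,a_r$, since no earlier class is reachable from $x$. Fix $a_i\in(0,1]$, and first set $a_{i+1}=\dots=a_r=0$. A path that leaves $C_i$ never returns, so below $x$ all marks lie in the $C_i$-tree. By (P1) for $C_i$ and Lemma~\ref{lem:bulk},
\[
g(\widehat\beta)(x)\le g_{C_i}(a_iH+a_i^2J)(x)<\beta(x).
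\]
By (P2), there is $\eta_i>0$ such that $g(\widehat\beta)<\beta$ on the finite set $I\cap C_i$ whenever $a_{i+1},\dots,a_r\le\eta_i$.

Choose $a_1>0$ to be at most $2^{-t}$ and at most all values chosen at earlier stages. Then choose $0<a_{i+1}\le\min(a_i,\eta_i)$ in turn. The resulting $\beta$ is good, so the construction of the levels continues.

Prescribe $\gamma(t+E(C_i))=a_i$. Over all stages, the prescribed points are distinct and only finitely many lie in any bounded interval. Their values do not increase from left to right, and they tend to $0$. Let $\gamma(z)$ be the minimum of $1$ and the values prescribed at points not exceeding $z$. This is a gauge, and $\beta_t=aH+a^2J$ with $a=\gamma(t+E)$.
\end{proof}

\subsection{Affine Systems}\label{app:affine}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Here $\Delta_L(B)=A\min(L,B)\preceq AB$. So~\eqref{eq:affine} makes $B_t=V/(t+1)$ a certificate, and Theorem~\ref{thm:sound} gives $L\preceq\mu$.

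If $\mu(x)<\infty$ and $A(x,y)>0$, then $\mu(y)<\infty$. Hence $\mu^{\mathrm{fin}}$ is a subinvariant. On $Y=\{0<\mu<\infty\}$, define the substochastic matrix $Q(x,y)=A(x,y)\mu(y)/\mu(x)$. We have $\mu=\sum_{k<n}A^kb+A^n\mu$, and the sum tends to $\mu$. Thus $Q^n\one=(A^n\mu)/\mu\to0$ on $Y$. So the number $\tau\ge1$ of states visited by the Markov chain $Q$ before it is killed is almost surely finite.

For $\delta\in(0,1)$ let $v_\delta(x)=1-\mathbb E_x(1-\delta)^\tau$. Conditioning on the first step gives $v_\delta=\delta+(1-\delta)Qv_\delta$, and therefore
\[
v_\delta-Qv_\delta=\delta(1-Qv_\delta)\ge\delta(1-v_\delta)\ge0 .
\]
Also $v_\delta\to0$ pointwise as $\delta\to0$. Enumerate $Y$, and choose $\delta_1\ge\delta_2\ge\cdots$ with $v_{\delta_k}\le2^{-k}$ on the first $k$ elements. Then $v=\sum_kv_{\delta_k}$ is finite. If $v(x)<r$, then $v_{\delta_k}(x)<1/2$ for some $k\le2r$, so $(v-Qv)(x)\ge\delta_{2r}/2$.

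Put $V=\mu v$ on $Y$ and $V=0$ elsewhere, and let $L\preceq\mu^{\mathrm{fin}}$. Every $x$ with $V(x)<rL(x)$ lies in $Y$ and has $v(x)<r$. At such a point, $AV+\frac12\delta_{2r}L\le\mu\,(Qv+\frac12\delta_{2r})\le V$.
\end{proof}

\subsection{Incompleteness of Local Rules}\label{app:nogo}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that such a rule exists. We build a terminating instance, and rearrange its proof into a proof for a non-terminating one.

\emph{Blocks.}
Block $j$ consists of the states with first coordinate $j$. Its \emph{entry} is $e_j=(j,0,0)$, and its behaviour is determined by the binary word $w=\omega(j,\cdot)$. We use only words with infinitely many ones.

An invocation at $e_j$ reads $w$. At each one it stops with probability $1/2$, and at each zero it causes one invocation at $e_{j+1}$. The number $\nu_w$ of zeros read is almost surely finite. For $z\in[0,1]$ put
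\[
f_w(z)=1-\mathbb E(1-z)^{\nu_w}.
\]
This function is nondecreasing, tends to $0$ as $z\to0$, and satisfies $f_{1^nw}=2^{-n}f_w$.

Let $f_j$ be the function of block $j$. The probability $u_j$ of non-termination from $e_j$ is the probability that the call tree is infinite, and $u_j=f_j(u_{j+1})$. The call tree from $e_0$ reaches $e_n$ with probability $(f_0\circ\dots\circ f_{n-1})(1)$.

\emph{Signatures.}
Fix a countable dense set $\Lambda_0\subseteq\Lambda$. A \emph{signature} $\pi$ consists of an index $j$, labels $\lambda,\lambda'\in\Lambda_0$, and integers $b_{i,r}$ for each $i$ and each $r\in\{0,\dots,j\}$. There are countably many signatures. A word $w$ \emph{fits} $\pi$ if, when $\omega(j,\cdot)=w$, there is a labelling of block $j$ and $e_{j+1}$ such that:
\begin{itemize}
\item $e_j$ has label $\lambda$ and $e_{j+1}$ has label $\lambda'$;
\item the local conditions hold at all states of block $j$;
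\item within block $j$, each $\kappa_i$ is bounded above on $\{\sigma_i\le r\}$ for every $r\in\Nat$, and is at most $b_{i,r}$ there if $r\le j$.
\end{itemize}
Let $m_\pi(z)$ be the supremum of $f_w(z)$ over the words that fit $\pi$, with $\sup\emptyset=0$. Put $\delta_\pi=\inf_{0<z\le1}m_\pi(z)$, and call $\pi$ \emph{tame} if $\delta_\pi=0$.

\emph{A word that avoids all tame signatures.}
We find $w^*$ such that no word $1^nw^*$ fits a tame signature. If there are no tame signatures, any word will do. Otherwise list all pairs of a tame signature and a natural number as $(\pi_k,n_k)$, $k\ge0$. Choose $z_k\in(0,1]$ with $m_{\pi_k}(z_k)<2^{-n_k-k-1}$, and then $l_k\ge1$ with $(1-z_k)^{l_k}\le1/2$. Put
\[
w^*=0^{l_0}\,1\,0^{l_1}\,1\,0^{l_2}\,1\cdots .
\]
The run of zeros $0^{l_k}$ is read with probability $2^{-k}$. Hence $f_{1^{n_k}w^*}(z_k)\ge2^{-n_k-k-1}>m_{\pi_k}(z_k)$, and $1^{n_k}w^*$ does not fit $\pi_k$.

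\emph{A terminating instance.}
Give block $j$ the word $1^{q_j}w^*$. Take $q_0=0$, and for $j\ge1$ take $q_j$ so large that
\[
(f_i\circ\dots\circ f_{j-1})(2^{-q_j})\le1/j\qquad\text{for all }i<j .
\]
Since $u_j\le2^{-q_j}$, we get $u_i\le1/j$ for all $j>i$. So every $u_i$ is $0$. An invocation at any state of block $j$ makes almost surely finitely many invocations within that block and at $e_{j+1}$. The program therefore terminates almost surely from every state, and it has a proof $\ell$.

The label of $e_j$ occurs in at most two local conditions, those at $e_j$ and at $(j-1,0,1)$. No local condition involves two entries. By openness and continuity, we can move each entry label into $\Lambda_0$ while keeping the local conditions and changing each $\sigma_i$ and $\kappa_i$ by at most $1$. The boundedness conditions survive this change. So assume that all $\ell(e_j)$ lie in $\Lambda_0$.

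Let $b_{i,r}$ be an integer upper bound for $\kappa_i$ on $\{\sigma_i\le r\}$ under $\ell$. Let $\pi^j$ be the signature formed by $j$, $\ell(e_j)$, $\ell(e_{j+1})$ and the $b_{i,r}$ with $r\le j$. The word $1^{q_j}w^*$ fits $\pi^j$. So $\pi^j$ is not tame, and $\delta_j:=\delta_{\pi^j}>0$.

\emph{A non-terminating instance with a proof.}
Since $m_{\pi^j}(\delta_{j+1}/2)\ge\delta_j$, some word $w_j$ fits $\pi^j$ and satisfies
\[
f_{w_j}(\delta_{j+1}/2)\ge\delta_j/2 .
\]
Define $\omega'$ by giving block $j$ the word $w_j$. The labellings that witness the fits agree at the entries. They combine into one labelling that satisfies all local conditions for $\omega'$.

Fix $i$ and $r$. On $\{\sigma_i\le r\}$, the function $\kappa_i$ is at most $b_{i,r}$ in all blocks $j\ge r$, and is bounded in each of the finitely many other blocks. So $\omega'$ has a proof.

However, $(f_{w_0}\circ\dots\circ f_{w_{n-1}})(1)\ge\delta_0/2$ for every $n$. With probability at least $\delta_0/2$, the call tree from $e_0$ reaches every block and is infinite. Thus $P_{\omega'}$ does not terminate almost surely, a contradiction.
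\end{proof}

\end{document}
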